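\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{comm}{Comment}[section]
\newcommand{\M}{\mathscr{M}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Uniform Hausdorff measure of the level sets\\ of the continuum minimum spanning tree.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\M,d,\mu)$ be the scaling limit of the minimum spanning tree of the complete graph. We prove that the level sets of $\M$ have exact Hausdorff gauge $g(r)=r^2\log\log 1/r$, and that there is no exceptional level and no exceptional root. Namely, almost surely, for every $x\in\M$ and every $a>0$, the local time measure on the sphere with centre $x$ and radius $a$ equals $c$ times the $g$-Hausdorff measure of this sphere. The same holds, simultaneously, for the level sets of the distance to every closed subset of $\M$. The constant $c$ is determined by an explicit recursion and lies in $[1/48,1/32]$. The proof represents $\M$ as a self-similar tree from which a sparse family of subtrees has been removed.
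\end{abstract}

\section{Introduction.}

Slicing the mass measure of a random real tree according to the distance from the root gives a measure on each level set, called the local time. One wants to know whether it can be recovered from the metric of the level set alone, and whether this can fail at exceptional levels. For the Brownian tree, Duquesne and Le Gall \cite{DLG06} showed that the local time at a fixed level is a multiple of the Hausdorff measure with gauge $r\log\log 1/r$. Duhalde \cite{Duh} proved that the identity holds at all levels at once, and computed the constant. He followed Perkins \cite{Per88,Per89}, who had obtained two-sided bounds, uniform in time, for super-Brownian motion. These proofs rest on the branching property with respect to height.

We answer the same questions for the minimum spanning tree (MST), where no such property is available. Give independent uniform weights to the edges of the complete graph on $n$ vertices. In the spanning tree of least total weight, give length $n^{-1/3}$ to each edge and mass $1/n$ to each vertex. Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} proved that this space converges in law, in the Gromov--Hausdorff--Prokhorov (GHP) sense, to a compact measured real tree $(\M,d,\mu)$ with Minkowski dimension $3$. The limit is expected to be universal for high-dimensional graphs, and it also arises from random $3$-regular graphs \cite{ABS}. Broutin and Marckert \cite{BM} gave a construction of $\M$ and showed that its Hausdorff dimension is $3$. Angel and S\'enizergues \cite{AS} did the same for a non-compact analogue, the scaling limit of the local limit studied in \cite{AB,NT}. We have found no earlier result on the Hausdorff measure or dimension of the level sets of $\M$.

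Let us fix the notation needed for the statement. We set
$$g(r)=r^2\log\log 1/r$$
for small $r$, and we denote by $\cH_g$ the Hausdorff measure with gauge $g$, defined through the diameters of the covering sets. For a non-empty closed set $F$ and $a>0$, we set $S(F,a)=\{y: d(y,F)=a\}$. For a function $f$ on $(0,\infty)$ and $t\ge0$, let
\begin{equation}\label{P}
P_tf(u)=e^{-ut}\Big(f(u)+t\int_u^\infty f(v)\,\dd v\Big).
\end{equation}
Define functions $M_k(a,u)$ by $M_1(a,u)=ae^{-ua}$ and, for $k\ge2$,
\begin{equation}\label{rec}
M_k(a,\cdot)=\frac12\sum_{j=1}^{k-1}\int_0^a P_{a-t}\big(M_j(t,\cdot)M_{k-j}(t,\cdot)\big)\,\dd t .
\end{equation}
Let $\theta_*$ be the radius of convergence of $\sum_k\theta^k\int_0^\infty M_k(1,u)\,\dd u$. We shall see that $4\le\theta_*\le6$.

\begin{thm}\label{main}
Almost surely, the following holds for every non-empty closed set $F\subset\M$.
\begin{itemize}
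\item[(i)] The measures
$$\ell^{F,a}:=\frac1{8\theta_*}\,\cH_g\big(\cdot\cap S(F,a)\big),\qquad a\in(0,\infty),$$
are finite and weakly continuous in $a$, and $\mu(\cdot\setminus F)=\int_0^\infty\ell^{F,a}\,\dd a$.
\item[(ii)] The support of $\ell^{F,a}$ contains every point of $S(F,a)$ that is not a local maximum of $d(\cdot,F)$. In particular, $0<\cH_g(S(F,a))<\infty$ whenever $0<a<\max d(\cdot,F)$.
\end{itemize}
\end{thm}

\begin{comm}
There is at most one weakly continuous disintegration of $\mu$ along $d(\cdot,F)$, and this is what we call the local time. For $F=\{x\}$, the theorem gives, almost surely for all $x\in\M$ and all $a>0$,
$$\frac{\dd}{\dd a}\,\mu\big(B(x,a)\big)=\frac1{8\theta_*}\,\cH_g\big(\{y:d(x,y)=a\}\big).$$
Every sphere of $\M$ whose radius is positive and not maximal thus has Hausdorff dimension $2$.
\end{comm}

\begin{comm}
The number $\theta_*$ is the critical exponential moment of a local time (Lemma \ref{theta}). We do not have a closed form for it.
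\end{comm}

The paper is organised as follows. Section \ref{geom} contains deterministic facts on real trees. Section \ref{prel} studies the self-similar tree $\T$ obtained by the aggregation process of \cite{AS}, a continuous version of a construction from \cite{AB}. We show that the types of its pieces, read down a geodesic, are the records of a planar Poisson process, which makes its moments explicit. Section \ref{comp} proves that $\M$ is, with high probability, a pruning of $\T$. Section \ref{proof} proves Theorem \ref{main}. From \cite{Per88,Per89,Duh} we borrow the separate treatment of large and small balls, and the idea of comparing their contribution with a multiple of the local time on a grid of levels. The letter $C$ denotes constants that may depend on fixed parameters, but never on the scale.

\section{Geometric properties of level sets.}\label{geom}

Let $(T,d,\rho)$ be a compact rooted real tree. We write $H=d(\rho,\cdot)$, $T(a)=\{H=a\}$ and $h(T)=\max H$. A \emph{subtree above level $b$} is the closure $D$ of a connected component of $\{H>b\}$, rooted at its only point of height $b$. The \emph{spine} of $D$ is the geodesic from $\rho$ to the root of $D$. The \emph{bushes} of this spine are the subtrees, other than $D$, that meet it at their root only. A spine is \emph{rational} if $b$ is. By compactness, a family of subtrees that overlap only at roots has finitely many members of height at least $\eps$.

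For $y\in T(a)$ and $0<t\le a$, let $D_t(y)$ be the subtree above level $a-t$ that contains $y$. Then $D_t(y)\cap T(a)$ is the open ball of $T(a)$ with centre $y$ and radius $2t$.

Let $\nu$ be a finite measure on $T$. We say that a subtree $D$ has a \emph{continuous profile} if the image of $\nu|_D$ under the distance to the root of $D$ has a density $L_D$ that is continuous on $\mathbb R$. We write $L=L_T$.

\begin{lem}\label{lt}
Assume that $T$ and all its subtrees above rational levels have continuous profiles. Then $\nu=\int\ell^a\,\dd a$ for a weakly continuous family of measures $\ell^a$ carried by $T(a)$. For every subtree $D$ above any level $b$, the restriction $\ell^a|_D$ is weakly continuous in $a>b$. If $D$ has a continuous profile, then $\ell^a(D)=L_D(a-b)$ for $a>b$.
\end{lem}

\begin{proof}
For rational $b<a$, the non-empty sets $D\cap T(a)$, with $D$ above level $b$, form a finite partition of $T(a)$ into compact sets of diameter at most $2(a-b)$. These partitions get finer as $b\uparrow a$. Give weight $L_D(a-b)$ to $D\cap T(a)$. The weights are consistent for a.e.\ $a$, hence for all $a$ by continuity, and so they define a measure $\ell^a$.

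Let $f$ be continuous and let $b$ be close to $a$. For $a'$ near $a$, the integral $\ell^{a'}(f)$ is uniformly close to the finite sum $\sum_Df(\text{root of }D)L_D(a'-b)$. This gives the continuity and the disintegration. For the last two claims, decompose $D$ into subtrees above a rational level in $(b,a)$.
\end{proof}

The next lemma is the density bound of Rogers and Taylor \cite{RT}, with the constant suited to a level set.

\begin{lem}\label{dens}
If $\limsup_{t\to0}\ell^a(D_t(y))/g(t)\le\kappa$ for $\ell^a$-a.e.\ $y$, then $\ell^a\le\frac\kappa4\cH_g(\cdot\cap T(a))$.
\end{lem}

\begin{proof}
Let $\kappa'>\kappa$, and let $E_\eps$ be the set of $y\in T(a)$ such that $\ell^a(D_t(y))\le\kappa'g(t)$ for all $t\le\eps$. A subset of $T(a)$ with diameter $\delta<\eps$ that contains some $y\in E_\eps$ lies in $D_t(y)$ for all $t>\delta/2$. Its mass is therefore at most $\kappa'g(\delta/2)$, and $g(\delta/2)\sim g(\delta)/4$. Sum over a covering of $B\cap E_\eps$, where $B$ is Borel, and let $\eps\downarrow0$ and $\kappa'\downarrow\kappa$.
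\end{proof}

\begin{lem}\label{closed}
In the setting of Lemma \ref{lt}, assume that $\ell^a=c\,\cH_g(\cdot\cap T(a))$ for all $a>0$. Assume also that the bushes of each rational spine have continuous profiles, with $\sum_D\|L_D\|_\infty<\infty$. Then, for every non-empty closed $F\subset T$, the measures $c\,\cH_g(\cdot\cap S(F,a))$, $a>0$, are finite and weakly continuous in $a$, and their integral is $\nu(\cdot\setminus F)$.
\end{lem}

\begin{proof}
Fix $\eps>0$ and consider levels $a>2\eps$. Let $K$ be the union of the geodesics from $\rho$ to $F$. A point $z\in K$ with $d(z,F)\ge\eps$ has a descendant in $F$ at distance at least $\eps$. Take a rational $\eta<\eps/4$. Such a point $z$ lies on the spine of a subtree of height at least $\eta$, above a level in $\eta\mathbb N$, that meets $F$. There are finitely many of these spines, and they are contained in $K$. They are $\cH_g$-null, and they are $\nu$-null because each meets a level in at most one point.

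The closure $D$ of a component of $T\setminus K$ is a subtree with root $z\in K$, on which $d(\cdot,F)=H-H(z)+d(z,F)$. The restriction of our measure to $D$ is thus $\ell^{a+H(z)-d(z,F)}|_D$, and these restrictions disintegrate $\nu|_D$.

If $d(z,F)<\eps$, then $D$ contributes only when $h(D)\ge\eps$. There are finitely many such $D$, and Lemma \ref{lt} applies to each. If $d(z,F)\ge\eps$, then $D$ is a bush of one of the spines above. Its contribution is continuous in $a$ and has mass at most $\|L_D\|_\infty$, so the sum converges uniformly.
\end{proof}

\section{Preliminary results on the aggregated tree.}\label{prel}

\subsection{Basic facts.}

Let $\N$ be the It\^o measure of rooted Brownian trees $\bt$, with mass measure $m$ and total mass $\sigma$. It is normalised so that $\N(\sigma\in\dd s)=(2\pi s^3)^{-1/2}\dd s$ and so that the tree of mass $1$ is coded by twice the standard Brownian excursion. For $u>0$, the measure $\N_u=e^{-u^2\sigma/2}\N$ describes the L\'evy tree with branching mechanism $ux+x^2/2$. We use the following standard facts \cite{DLG02,DLG05}.
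\begin{itemize}
\item[(a)] Let $Y_r$ be the total local time of $\bt$ at level $r$, so that $\{Y_r>0\}=\{h>r\}$ a.e. For $x\ge0$ and bounded $\phi\ge0$, the function
$$y(r)=\N_u\Big[1-\exp\Big(-xY_r-\int_{\{H<r\}}\phi(r-H)\,\dd m\Big)\Big]$$
solves $y'=\phi-uy-y^2/2$ with $y(0)=x$.
\item[(b)] (Bismut's decomposition.) Under $\N_u(\dd\bt)m(\dd y)$, the height $t$ of $y$ has weight $e^{-ut}\dd t$, and the bushes along its ancestral line form a Poisson measure with intensity $\dd s\,\N_u$. If we sum instead over the subtrees above a fixed level $t$, the weight is $e^{-ut}$, the bushes are as before, and the subtree is independent with law $\N_u$.
\end{itemize}
Select one bush in the first part of (b). We find that, in a sum over ordered pairs of distinct subtrees with a common root, the height of this root has weight $e^{-ut}\dd t$ and the pair has law $\N_u\otimes\N_u$.

\paragraph{The aggregated tree.}
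A \emph{piece} is a rooted measured tree together with a \emph{type} $u>0$. The children of a piece of type $u$ with mass measure $m$ are given by a Poisson measure with intensity
$$m(\dd y)\,\un_{\{v>u\}}\dd v\,\N_v(\dd\bt).$$
Each atom is a piece $\bt$ of type $v$, whose root is glued at $y$. Start from a root piece of type $u$ with law $\N_u$, iterate independently, and take the completion. We obtain a tree $\T$, whose ($\sigma$-finite) law is denoted by $\Q_u$. We set $\Q=\int_0^\infty\Q_u\,\dd u$.

The completion only adds leaves, and pieces are glued at distinct leaves, so every branch point lies inside a piece. Let $m_w$ be the sum of the mass measures of the pieces of type at most $w$. If $c\T$ is obtained by multiplying distances by $c$, masses of pieces by $c^2$ and types by $1/c$, then
\begin{equation}\label{scal}
\Q_u[\Phi(c\T)]=c\,\Q_{u/c}[\Phi],\qquad \Q[\Phi(c\T)]=c^2\,\Q[\Phi].
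\end{equation}

\begin{lem}[Spinal decomposition]\label{spine}
Fix $b>0$ and sum over the subtrees $D$ above level $b$. Let $U_s$ be the type of the piece visited by the spine of $D$ at distance $s$ from the root of $D$.
\begin{itemize}
\item[(i)] Under $\Q_u$, given $U$, the subtree $D$ has law $\Q_{U_0}$, and the bushes form an independent Poisson measure with intensity $\un_{[0,b]}(s)\,\dd s\,\Q_{U_s}$.
\item[(ii)] Under $\Q$, the type $U_0$ is distributed according to Lebesgue measure, and
$$U_s=U_0\wedge\min\{v:(s',v)\in\Pi,\ s'\le s\},$$
where $\Pi$ is an independent Poisson process with unit intensity on $(0,\infty)^2$.
\item[(iii)] For $\Phi\ge0$ and $w\ge u$,
\begin{align}
\Q_u\Big[\sum_D\Phi(D)\Big]&=P_b\big(\Q_\cdot[\Phi]\big)(u),\label{one}\\
\Q_u\Big[\sum_{z,D,D'}\Phi(H(z),D,D')\Big]&=\int_0^\infty P_t\big(\Q_\cdot\otimes\Q_\cdot[\Phi(t,\cdot,\cdot)]\big)(u)\,\dd t,\label{two}\\
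\Q_u[m_w(H\in\dd t)]&=e^{-ut}\big(1+t(w-u)\big)\dd t.\label{mw}
\end{align}
In \eqref{two}, the sum is over branch points $z$ and ordered pairs of distinct subtrees rooted at $z$.
\end{itemize}
\end{lem}

\begin{proof}
The spine visits finitely many pieces, of types $u=u_0<\dots<u_n$, and spends lengths $t_0,\dots,t_n$ in them, with $\sum t_i=b$. Apply (b) in each piece, and the Mecke formula at each gluing point. This configuration has weight
$$\prod_{i=0}^ne^{-u_it_i}\prod_{i=1}^n\dd u_i\,\dd t_i .$$
The remaining children are attached to $D$ and to the bushes, and they turn each $\N_{u_i}$ into $\Q_{u_i}$. This proves (i).

Multiply the weight by $\dd u_0$ and read it from the top. Given $u_n$, it is the law of the Markov chain that jumps from $v$, at rate $v$, to a uniform point of $(0,v)$. This chain is the one described in (ii).

By (ii), given $U_0=v$, the variable $U_b$ has an atom $e^{-vb}$ at $v$ and density $be^{-ub}$ on $(0,v)$. So the spines that start with type $u$ and end with type in $\dd v$ have total weight $e^{-ub}(\delta_u(\dd v)+b\un_{\{v>u\}}\dd v)$. This holds for every $u$, because the weights are continuous. It is the kernel of $P_b$, and the three formulas follow by applying the appropriate form of (b) in the last piece.
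\end{proof}

With $e_s(u)=e^{-us}$, we record that
\begin{equation}\label{Pid}
P_te_s=\frac{s+t}s\,e_{s+t},\qquad\int_0^\infty P_tf(u)\,\dd u=\int_0^\infty f(u)\,\dd u.
\end{equation}

\begin{lem}\label{height}
We have $\Q_u(h\ge r)\le\bar y(r,u):=6e^3r^{-1}e^{-ur/2}$, and $\T$ is $\Q_u$-a.e.\ compact.
\end{lem}

\begin{proof}
Since $\int_u^\infty\bar y(r,v)\dd v=2\bar y/r$ and $ur+6e^3e^{-ur/2}\ge6$, we have
$$\partial_r\bar y\ge 2\bar y/r-u\bar y-\bar y^2/2 .$$
Suppose that $\bar y$ bounds the tail of the height of the first $n$ generations, for all root types. Given the root piece, the children through which the first $n+1$ generations exceed height $r$ are Poisson in number. Their mean is at most $\int_{\{H<r\}}\phi(r-H)\dd m$, where $\phi(s)=2\bar y(s,u)/s$. Apply (a) with $\phi\wedge x$ in place of $\phi$. Since $\bar y(0+,u)=\infty$, the solution stays below $\bar y$. Letting $x\to\infty$ gives the bound for $n+1$ generations. The root piece alone is the case $\phi=0$. The bound on $h$ follows, $\bar y$ being continuous.

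By \eqref{one}, for each $k$ there are finitely many subtrees of height at least $\eps$ above level $k\eps$. Since $h<\infty$, their roots together with $\rho$ form a finite $2\eps$-net.
\end{proof}

The existence of the measure in the next lemma is also proved in \cite{AS}.

\begin{lem}\label{mass}
$\Q_u$-a.e., $m_w/w$ converges weakly to a measure $\nu$ as $w\to\infty$. The total masses converge in every $L^k(\Q_u)$, and $\Q_u[\nu(H\in\dd t)]=te^{-ut}\dd t$. Let $\phi$ be bounded and piecewise continuous, and let it vanish on $(a,\infty)$. Then the functions
$$M^\phi_k(s,u)=\frac1{k!}\Q_u\Big[\Big(\int\phi(a-s+H)\,\dd\nu\Big)^k\Big],\qquad 0<s\le a,$$
satisfy the recursion \eqref{rec} for $k\ge2$.
\end{lem}

\begin{proof}
Let $\pi_v$ be the projection on the closure of the pieces of type at most $v$. By \eqref{mw}, $\Q_u[m_w(\T)]=w/u^2$ for $w\ge u$. It follows that $w^{-1}m_w(f\circ\pi_v)$, $w\ge v$, is a martingale given the pieces of type at most $v$. By compactness, $\pi_v$ tends uniformly to the identity. Hence $m_w/w$ converges weakly.

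The measure $m_w$ is diffuse and carried by leaves. Split $k$ points sampled from it at their most recent common ancestor, and use \eqref{two}. The functions $N_k(t,u)=\frac1{k!}\Q_u[(w^{-1}\int\phi(t+H)\dd m_w)^k]$ then satisfy
$$N_k(t,\cdot)=\frac12\sum_{j=1}^{k-1}\int_0^\infty P_s\big(N_jN_{k-j}(t+s,\cdot)\big)\dd s .$$
Take first $\phi=1$. We have $N_1\le u^{-2}$ and $\int_0^\infty P_sf(u)\dd s=f(u)/u+u^{-2}\int_u^\infty f$. By induction, $N_k\le C_ku^{1-3k}$ uniformly in $w$. Martingale convergence, applied given the root piece, yields the $L^k$ convergence. We may then let $w\to\infty$ in \eqref{mw} and in the recursion, by dominated convergence.
\end{proof}

\subsection{Local times.}

\begin{lem}\label{prof}
$\Q_u$-a.e., $\T$ has a continuous profile $L$, and $\Q_u[L(a)^k]=k!\,M_k(a,u)$. For $0<\delta\le a$ and $k\in\{1,2,4\}$,
\begin{equation}\label{sup}
\Q_u\Big[\sup_{[a,2a]}L^k\Big]\le Ca^{2k-1}e^{-ua/8},\qquad
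\Q_u\Big[\sup_{[a,a+\delta]}|L-L(a)|^4\Big]\le C\delta^2a^5e^{-ua/8}.
\end{equation}
Moreover, $\Q_u[\|L\|_\infty]\le C/u$.
\end{lem}

\begin{proof}
From \eqref{P}, the image under $P_{s-t}$ of $u\mapsto(1+ut)^{-2}$ is at most $\frac st(1+us)^{-1}$. An induction in \eqref{rec} then shows that, for $\gamma>0$,
\begin{equation}\label{ind}
|M_1^\phi(s,u)|\le\frac{Ks^\gamma}{1+us}\quad\Longrightarrow\quad|M_k^\phi(s,u)|\le\frac{C_kK^ks^{k\gamma+k-1}}{1+us}.
\end{equation}
Let $\delta\le a/2$, and let $\phi_1,\phi_2$ be uniform probability densities on subintervals of $[a-\delta,a]$. Then $M_1^{\phi_i}(s,u)$ is an average of $t_+e^{-ut}$ over values $t\in[s-\delta,s]$. So \eqref{ind} applies to $\phi_i$ with $\gamma=1$ and $K=2$.

It also applies to $\phi_1-\phi_2$, with $\gamma=1/2$ and $K=C\delta^{1/2}$. For $s\le2\delta$ this follows from the previous bound. For $s>2\delta$, the derivative of $te^{-ut}$ on $[s/2,s]$ is at most $C/(1+us)$ in absolute value.

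The variables $X_i=\int\phi_i(H)\dd\nu$ vanish unless $h\ge a/2$. The Cauchy--Schwarz inequality, \eqref{ind} at order $2k$ and Lemma \ref{height} give, for all $k\ge1$,
$$\Q_u[X_i^k]\le C_ka^{2k-1}e^{-ua/8},\qquad \Q_u[|X_1-X_2|^k]\le C_k\delta^{k/2}a^{3k/2-1}e^{-ua/8}.$$
Hence $\eps^{-1}\nu(a-\eps<H\le a)$ converges in every $L^k$ to a limit $L(a)$, which obeys the same bounds and is a density for the heights. Its moments satisfy \eqref{rec}, by dominated convergence and \eqref{ind}.

Kolmogorov's chaining argument, which is valid for $\sigma$-finite measures, gives a continuous version on $(0,\infty)$ and \eqref{sup} with $k=4$. The cases $k=1,2$ follow from H\"older's inequality and Lemma \ref{height}. Summing the case $k=1$ over dyadic $a$ gives $L(0+)=0$ and the bound on $\|L\|_\infty$.
\end{proof}

In particular $\nu$ has no atoms, so its restriction to a subtree is the mass measure of that subtree. By Lemma \ref{spine}, the subtrees above any fixed level and their bushes have continuous profiles. Lemma \ref{lt} therefore provides local time measures $\ell^a$ on $\T$. Given the types along a spine, the sum of $\|L_D\|_\infty$ over its bushes has mean at most $Cb/U_b$. Thus
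\begin{equation}\label{bush}
\Q_u\text{-a.e., on every rational spine,}\qquad\sum_{D\text{ bush}}\|L_D\|_\infty<\infty .
\end{equation}

\begin{lem}\label{theta}
We have $4\le\theta_*\le6$. If $\theta<\theta_*$, then $\Q[e^{\theta L(1)}-1]<\infty$. If $\theta>\theta_*e^u$, then $\Q_u[e^{\theta L(1)}-1]=\infty$. Finally, $\Q_u(L(a)>x)$ is non-increasing in $u$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{Mk}
6^{1-k}a^{2k-1}e^{-kua}\le M_k(a,u)\le4^{1-k}a^{2k-1}e^{-ua}.
\end{equation}
We argue by induction, using \eqref{Pid}. For the upper bound, each product in \eqref{rec} is at most $4^{2-k}t^{2k-2}e_t$, and $P_{a-t}e_t=\frac ate_a$. For the lower bound, each product is at least $6^{2-k}t^{2k-2}e_{kt}$, while $P_{a-t}e_{kt}\ge e_{ka}$ and $\frac{k-1}{2(2k-1)}\ge\frac16$. This proves \eqref{Mk} and the bounds on $\theta_*$. The second assertion is the definition of $\theta_*$.

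By \eqref{Pid} and induction, $M_k(a,\cdot)$ is a positive mixture of the functions $e_s$ with $s\in[a,ka]$. For $s\in[1,k]$ we have $e_s(u)\ge e^{-ku}\int e_s$. So $M_k(1,u)\ge e^{-ku}\int M_k(1,v)\dd v$, which gives the third assertion.

For the last one, lowering $u$ increases the measure $\N_u$ and, given the root piece, only adds children.
\end{proof}

\subsection{Estimates.}

Fix $A>1$. For small $R$, consider the grid $G(R)=R^{5/4}\mathbb N\cap[\frac1{2A},A]$. The next lemma is the source of uniformity in the level.

\begin{lem}\label{grid}
Let $\Phi\ge0$ satisfy $\Q_u[\Phi]\le C_0Re^{-uR/8}$ for all $u$, and $\Q[\Phi^2]\le C_0R^2$. Let $\Sigma(a)$ be the sum of $\Phi(D)$ over the subtrees $D$ above level $a-R$. Then, with $C=C(A,C_0)$,
$$\Q\big(\exists a\in G(R):\ \Sigma(a)>\Q[\Phi]L(a)+R^{1/4}\big)\le CR^{1/4}\log 1/R .$$
\end{lem}

\begin{proof}
Set $\chi=\Phi-\Q[\Phi]L(R)$ and $f(u)=\Q_u[\chi]$. Then $\Sigma(a)-\Q[\Phi]L(a)=\sum_D\chi(D)$. We have $|f(u)|\le CRe^{-uR/8}$ and $\Q[\chi^2]\le CR^2$. Since $\Q[L(R)]=1$, we also have $\int f=0$. By \eqref{one}, \eqref{two} and \eqref{Pid},
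\begin{equation}\label{var}
\Q\Big[\Big(\sum_D\chi(D)\Big)^2\Big]=\Q[\chi^2]+\int_0^{a-R}\dd s\int_0^\infty(P_sf(u))^2\dd u .
\end{equation}
For $s\le R$, we have $|P_sf(u)|\le CRe^{-uR/8}$, so the inner integral is at most $CR$. For $s>R$, we use $|\int_u^\infty f|=|\int_0^uf|\le CRu$. This gives $|P_sf(u)|\le CR(1+us)e^{-us}$, and the inner integral is at most $CR^2/s$.

So \eqref{var} is at most $CR^2\log1/R$. Apply Chebyshev's inequality at each of the $O(R^{-5/4})$ points of the grid.
\end{proof}

\paragraph{Prunings.}
Mark each piece other than the root piece, independently, with probability $1\wedge v^{-5/4}$, where $v$ is its type. We keep the notation $\Q_u$ for the marked tree. The \emph{progeny} of a piece is the subtree formed by this piece and everything above it. Let $(D_j)$ be the progenies of the marked pieces, and let $\rho_j$ be their roots.

A \emph{pruning} of $\T$ is a set $\A=\T\setminus\bigcup_{j\in J}(D_j\setminus\{\rho_j\})$, where $J$ is an arbitrary set of indices. It is the closure of the union of the pieces that remain. We may always assume that the $D_j$, $j\in J$, are disjoint. By Campbell's formula,
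\begin{equation}\label{camp}
\Q_u\Big[\sum_j\un_{\{H(\rho_j)\le t\}}\Phi(D_j)\Big]\le\int_u^\infty\Q_u[m_v(H\le t)]\,v^{-5/4}\,\Q_v[\Phi]\,\dd v,\qquad t\in(0,\infty].
\end{equation}

\begin{lem}\label{prun}
$\Q_u$-a.e., $\sum_j\|L_{D_j}\|_\infty<\infty$. The supremum over all prunings $\A$ of the bounded Lipschitz distance between $w^{-1}m_w|_\A$ and $\nu|_\A$ tends to $0$ in $L^1(\Q_u)$ as $w\to\infty$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{camp}, since $\Q_u[m_v(\T)]=v/u^2$ and $\Q_v[\|L\|_\infty]\le C/v$.

Let $\Delta_w(D)$ be the distance between $w^{-1}m_w|_D$ and $\nu|_D$. The supremum is at most $\Delta_w(\T)+\sum_j\Delta_w(D_j)$. By Lemma \ref{mass}, $\Q_v[\Delta_w]$ tends to $0$ and is at most $2/v^2$. Use dominated convergence in \eqref{camp}.
\end{proof}

\section{Comparison with the minimum spanning tree.}\label{comp}

\begin{thm}\label{coupling}
For every $\eps>0$, there exist $u_0>0$ and a coupling of $\M$ with a marked tree $\T$, whose law is absolutely continuous with respect to $\Q_{u_0}$, with the following property. With probability at least $1-\eps$, the measured tree $(\M,\mu)$ is isometric to $(\A,\frac12\nu|_\A)$ for some pruning $\A$ of $\T$.
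\end{thm}

In this section, edges of discrete trees have length $n^{-1/3}$ and vertices have mass $n^{-2/3}$. The graph \emph{at time $\lambda$} consists of the edges of weight at most $p=1/n+\lambda n^{-4/3}$. Let $\M_{n,\lambda}$ be the MST of its largest component, rooted at a uniform vertex. We use three known results.
\begin{itemize}
\item As $n\to\infty$, $\M_{n,\lambda}$ converges in law for the GHP topology to a tree $\M_\lambda$. As $\lambda\to\infty$, the tree $\M_\lambda$, with its measure normalised, converges in law to $\M$ \cite[Theorem 1.2]{ABGM}.
\item The ordered masses of the components converge in law to the ordered lengths of the excursions of $B_s+\lambda s-s^2/2$ above its running infimum, where $B$ is a standard Brownian motion \cite{Al97}.
\item The number of connected graphs on $\{1,\dots,j\}$ with $j-1+s$ edges is $j^{j-2}c_s$, where $c_0=1$ and $c_s\le(Cj^3/s)^{s/2}$ for $s\ge1$ \cite[Theorem 5.20 and Corollary 5.21]{Bol}.
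\end{itemize}

\subsection{Two lemmas on random graphs.}

\begin{lem}\label{omega}
Let $q=p/(1-p)\le1$, and let $\tau$ be a tree on $\{1,\dots,j\}$. The probability that the edges of weight at most $p$ connect $\{1,\dots,j\}$, with MST equal to $\tau$, is $p^{j-1}(1-p)^{\binom{j-1}2}\omega_q(\tau)$, where $\omega_q(\tau)\ge1$ is non-decreasing in $q$. If $\tau$ is uniform, $qj^{3/2}\le K$ and $q\le q'\le2q$, then
$$\E[(\omega_q-1)^2]\le C_Kq^2j^3,\qquad\E[\omega_{q'}-\omega_q]\le C_K(q'/q-1).$$
\end{lem}

\begin{proof}
The event means that the edges of $\tau$ have weight at most $p$, and that every other edge $f$ is heavier than all the edges on the path of $\tau$ joining its ends. Write the weights on $\tau$ as $p(1-V_e)$, with $V_e$ uniform, and let $Z_f$ be the minimum of $V_e$ on that path. The formula holds with $\omega_q(\tau)=\E[\Xi_q\mid\tau]$, where $\Xi_q=\prod_f(1+qZ_f)$.

Summing over $\tau$ gives the probability of being connected. Therefore $\E[\Xi_q]=\sum_sc_sq^s$, which yields the second bound. Since $\Xi_q^2\le\Xi_{2q+q^2}$,
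$$\E[(\omega_q-1)^2]\le\E[\Xi_{2q+q^2}]-2\E[\Xi_q]+1\le c_1q^2+\sum_{s\ge2}c_s(3q)^s\le C_Kq^2j^3 .\qedhere$$
\end{proof}

Given its size, the tree $\M_{n,\lambda}$ thus has a density, bounded in $L^2$, with respect to the uniform tree. The latter converges to the Brownian tree \cite{Al93}. The mass of $\M_\lambda$ has a density, by the Cameron--Martin theorem. It follows that
\begin{equation}\label{ac}
\text{the law of $\M_\lambda$ is absolutely continuous with respect to $\N$.}
\end{equation}
In particular, its measure has full support. (The limit for a component with given surplus is described explicitly in \cite{BM}.)

Fix a large $\lambda_0$. We call \emph{tagged} the component that contains the largest component at time $\lambda_0$. Set $\lambda_{i+1}=\lambda_i+1/\lambda_i$ and $I_\lambda=[2\lambda-\lambda^{-1/3},2\lambda+\lambda^{-1/3}]$.

\begin{lem}\label{band}
Let $\eps>0$ and let $\lambda_0$ be large enough. For each $i$ and all large $n$, the following holds with probability at least $1-\eps$: the tagged component is the largest one at time $\lambda_i$, and its mass belongs to $I_\lambda$ at every time $\lambda\in[\lambda_0,\lambda_i]$.
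\end{lem}

\begin{proof}
With probability at least $1-C\exp(-\lambda^{1/10}/C)$, we have $|B_s|\le\lambda^{1/20}(s\vee1)^{11/20}$ for all $s\ge0$. Work on this event, with $\lambda$ large and $\eta=\lambda^{-1/3}/5$. The process $B_s+\lambda s-s^2/2$ is positive on $[\eta,2\lambda-\eta]$ and at least $-\lambda^{1/20}$ on $[0,\eta]$. It is below $-\lambda^{1/20}$ at time $2\lambda+\eta$, and its increment over $[s,s+\lambda]$ is negative for every $s\ge\lambda$. So one excursion has length within $2\eta$ of $2\lambda$, and the others are shorter than $\lambda$.

The failure probabilities at the times $\lambda_i$ have a small sum. If there is no failure, the largest component at one of these times is contained in the largest one at the next, because all the others are too small. Monotonicity of the mass takes care of intermediate times.
\end{proof}

\subsection{Proof of Theorem \ref{coupling}.}

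Each of the modifications below changes the law by an amount, in total variation, that is small when $\lambda_0$ is large, uniformly in the time horizon.

\paragraph{Step 1: a Markov chain.}
Condition on the largest component at time $\lambda_0$ and on its mass belonging to $I_{\lambda_0}$. The weights on the remaining vertices are independent, except that they are conditioned to form no component which outranks it. Without this conditioning they form a critical random graph with negative parameter. By \cite{Al97}, the conditioning event therefore has probability close to $1$, and we drop it.

The MST of the tagged component is now a Markov chain. Indeed, given its past, the edges leaving it have uniform weights on $(p,1)$, and the edges outside it are unexamined. When an edge leaving it appears, the MST of the component at the other end is attached as a new piece, rooted at that end. Suppose that the tagged component has $k=Wn^{2/3}$ vertices, and let $\tau$ be a rooted tree on $\{1,\dots,j\}$. By Lemma \ref{omega}, each vertex receives a copy of $\tau$ at rate
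$$\binom{n-k}jp^{j-1}(1-p)^{j(n-k-j)+\binom{j-1}2-1}\omega_q(\tau)$$
per unit of $p$. Set $\sigma=jn^{-2/3}$ and $\zeta=W-\lambda$, so that $(n-k)p=1-\zeta n^{-1/3}+O(n^{-2/3})$. Expanding the logarithms, we find that the rate per unit of $\lambda$ and per unit of mass is
\begin{equation}\label{rate}
(1+o(1))\,e^{-\Psi(\sigma,\zeta)}\,\frac{n^{1/3}e^{-j}}{j!}\,\omega_q(\tau),\qquad\Psi(\sigma,\zeta)=\frac{\zeta^2\sigma}2+\frac{\zeta\sigma^2}2+\frac{\sigma^3}6 ,
\end{equation}
uniformly for $\sigma\le1$ and bounded $\lambda$ and $W$.

We modify the chain by suppressing the pieces with $\sigma>1$, and by computing the rate per vertex with $W$ replaced by the nearest admissible value in $I_\lambda$. Nothing changes as long as the mass stays in $I_\lambda$. By Lemma \ref{band}, the modified tree at time $\lambda_i$ equals $\M_{n,\lambda_i}$ with high probability. From now on, $|\zeta-\lambda|\le\lambda^{-1/3}$.

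\paragraph{Step 2: passing to the limit.}
Let $\Gamma_n$ give weight $n^{1/3}e^{-j}\omega_{1/n}(\tau)/j!$ to each rooted tree $\tau$ with $j\le n^{2/3}$ labelled vertices. Without the factor $\omega_{1/n}$, it converges on each set $\{\sigma\ge\eta\}$ to the restriction of $\N$ to $\{\sigma\le1\}$, by Stirling's formula and \cite{Al93}. By Lemma \ref{omega} and weak compactness in $L^2$, along a subsequence $\Gamma_n$ converges on these sets to $\omega\un_{\{\sigma\le1\}}\N$, where
\begin{equation}\label{L2}
\omega\ge1,\qquad\N[(\omega-1)^2\mid\sigma]\le C\sigma^3 .
\end{equation}
We set $\omega=1$ for $\sigma>1$. The same lemma allows us to replace $\omega_q$ by $\omega_{1/n}$ in \eqref{rate}.

On bounded time intervals, the mass of the chain has bounded second moments, by Gronwall's lemma. So the pieces of mass at least $\eta$ arrive at a bounded mean rate, and the smaller ones contribute an expected mass $O(\sqrt\eta)$. Along a further subsequence, the initial tree, the mass process and the point measure of pairs (arrival time, piece) converge jointly. The limiting mass $W_\lambda$ is the sum of the masses of the initial tree and of the pieces that have arrived. The compensated sums of bounded continuous functions supported in $\{\sigma\ge\eta\}$ are martingales bounded in $L^2$, so they pass to the limit.

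Glue each limiting piece at an independent point, chosen according to the mass $m_{\lambda-}$ already present. We obtain a growing tree $\A_\lambda$, in which pieces arrive with compensator
\begin{equation}\label{compens}
m_{\lambda-}(\dd y)\,\dd\lambda\;e^{-\Psi(\sigma,\zeta_\lambda)}\omega(\bt)\un_{\{\sigma\le1\}}\,\N(\dd\bt),\qquad|\zeta_\lambda-\lambda|\le\lambda^{-1/3}.
\end{equation}

The discrete tree at time $\lambda$ converges to $\A_\lambda$ in the Gromov-weak sense \cite{GPW}, that is, in the sense of distances between sampled points. Indeed, a piece of mass $\sigma$ that arrived at time $\lambda'$ lies on the ancestral line of a sampled point with conditional probability $\sigma/W_{\lambda'}$. So, outside an event of probability $O(\sqrt\eta)$, the lines of finitely many sampled points only use pieces of mass at least $\eta$. There are finitely many of those, and they converge together with independent uniform points on them.

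\paragraph{Step 3: comparing the intensities.}
Change time by $u=\lambda-\lambda^{-1/3}$, and let $u_0$ correspond to $\lambda_0$. Then \eqref{compens} becomes $\beta\,m_{u-}(\dd y)\,\dd u\,\N_u(\dd\bt)$, with
$$\beta=\frac{\omega\,e^{u^2\sigma/2-\Psi(\sigma,\zeta_\lambda)}}{1+\frac13\lambda^{-4/3}}\,\un_{\{\sigma\le1\}} .$$
Call a piece \emph{regular} if $\sigma\le u^{-39/20}$ and $\omega\le1+\frac13\lambda^{-4/3}$. For such a piece,
$$0\le\Psi-u^2\sigma/2\le C\lambda^{2/3}\sigma\le Cu^{-77/60}.$$
For large $\lambda_0$, this gives
\begin{equation}\label{beta}
1-u^{-5/4}\le\beta\le1 .
\end{equation}
For all pieces, $\beta\le\omega$. By \eqref{L2},
$$\N_u[\omega;\text{ irregular}]\le Cue^{-u^{1/20}/2}+Cu^{8/3}\,\N_u[(\omega-1)^2]\le Cu^{-7/3}.$$
Until the first irregular piece arrives, \eqref{beta} and $\N_u[\sigma]=1/u$ show that the expected mass at time $u$ is at most $Cu$. The probability that an irregular piece ever arrives is thus at most $C\int_{u_0}^\infty u^{-4/3}\dd u$. The same bound holds if irregular pieces arrive with $\beta=1$.

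We may therefore replace $\beta$ by $1$ on irregular pieces, and by $1$ everywhere after the first of them. After this last modification, \eqref{beta} always holds.

\paragraph{Step 4: completing the tree.}
On an extension of the probability space, attach additional pieces to the growing tree, with intensity $(1-\beta)\,m_{u-}(\dd y)\,\dd u\,\N_u(\dd\bt)$. Let each of them generate an independent marked progeny, as in Section \ref{prel}. Mark the additional pieces, and mark each original piece with probability $1-(1-u^{-5/4})/\beta$. The enlarged tree $\T$ receives pieces at rate $\dd u\,\N_u$ per unit of mass, and a proportion $u^{-5/4}$ of this intensity is marked. This is the compensator of the marked aggregated tree.

This compensator determines the law. To see it, lay the pieces end to end on the half-line in their order of arrival. By the representation theorem for point processes \cite[Chapter XIV]{Jac}, the arrivals are those atoms $(u,x,\bt,\text{mark})$ of a Poisson measure for which $x$ is at most the current total mass. The resulting equation for the total mass has a pathwise unique solution, by Gronwall's lemma in $L^1$, since $\N_u[\sigma]=1/u$.

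So $\T$ is the marked aggregated tree grown from the initial tree, taken with type $u_0$. By \eqref{ac}, its law is absolutely continuous with respect to $\Q_{u_0}$. The closure $\A$ of the original pieces is a pruning of $\T$.

\paragraph{Step 5: conclusion.}
Total variation distance is lower semicontinuous under weak convergence. Hence, for large $\lambda_0$ and every $i$, the Gromov-weak laws of $\M_{\lambda_i}$ and $\A_{\lambda_i}$ are within distance $\eps$. Both spaces are compact and their measures have full support, so the same is true of their GHP laws.

Divide both measures by $2\lambda_i$ and let $i\to\infty$. The first space converges to $(\M,\mu)$, because the mass of $\M_\lambda$ divided by $2\lambda$ tends to $1$ in probability. The second converges to $(\A,\frac12\nu|_\A)$, by compactness and Lemma \ref{prun}. Lower semicontinuity and a maximal coupling complete the proof.\qed

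\section{Proof of Theorem \ref{main}.}\label{proof}

The identity between local time and Hausdorff measure comes from two theorems on $\T$.

\begin{thm}\label{large}
$\Q$-a.e., for all $a>0$, we have $\ell^a\le\frac1{4\theta_*}\cH_g(\cdot\cap\T(a))$.
\end{thm}

\begin{thm}\label{small}
$\Q$-a.e., for all $a>0$, we have $\cH_g(\T(a))\le4\theta_*L(a)$.
\end{thm}

In both proofs it is enough to consider $a\in[1/A,A]$ for a fixed $A>1$.

\subsection{Large balls: proof of Theorem \ref{large}.}

Let $\kappa>1/\theta_*$, and choose $\theta<\theta_*$ with $\theta\kappa>1$. For small $R$, set
$$L^*=\sup_{[R,R+R^{5/4}]}L,\qquad\Phi=L^*\un_{\{L^*>\kappa g(R)\}} .$$
By \eqref{sup}, $\Phi$ satisfies the assumptions of Lemma \ref{grid}. Let $x=\kappa\log\log1/R$, and let $O$ be the supremum of $|L-L(1)|$ on $[1,1+R^{1/4}]$. By \eqref{scal}, Lemma \ref{theta} and \eqref{sup},
\begin{align*}
\Q[\Phi]&\le\Q[L(1)+1;\ L(1)>x-1]+\Q\Big[\sup_{[1,2]}L^2\Big]^{1/2}\Q[O^4]^{1/2}\\
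&\le Ce^{-\theta x}+CR^{1/4}\le C(\log1/R)^{-\theta\kappa}.
\end{align*}

Let $a\in[1/A,A]$, and choose $a_0\in G(R)$ with $a\in[a_0,a_0+R^{5/4}]$. Suppose that $y\in\T(a)$ and $\ell^a(D_R(y))>\kappa g(R)$. The subtree $D$ above level $a_0-R$ that contains $y$ also contains $D_R(y)$, so $\kappa g(R)<\ell^a(D)\le L^*(D)$. Therefore
$$\ell^a\big(\{y:\ell^a(D_R(y))>\kappa g(R)\}\big)\le\Sigma(a_0).$$

Take $R=R_j=\gamma^{-j}$ with $\gamma>1$. By Lemma \ref{grid} and the Borel--Cantelli lemma, $\Q$-a.e., for all large $j$ and all $a\in[1/A,A]$, the left-hand side is at most $Cj^{-\theta\kappa}\|L\|_\infty+R_j^{1/4}$. This is summable in $j$. Apply the Borel--Cantelli lemma again, now to each measure $\ell^a$, and use monotonicity between consecutive radii. For all $a\in[1/A,A]$ and $\ell^a$-a.e.\ $y$, we get
$$\limsup_{t\to0}\ell^a(D_t(y))/g(t)\le\kappa\gamma^2 .$$
Now use Lemma \ref{dens}, and let $\gamma\downarrow1$ and $\kappa\downarrow1/\theta_*$ along sequences.\qed

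\subsection{Small balls: proof of Theorem \ref{small}.}

Let $0<\kappa<1/\theta_*$. Choose $v>0$ and $\theta$ with $\theta_*e^v<\theta<1/\kappa$. By Lemma \ref{theta}, there are arbitrarily large $x$ such that
$$q(x):=\Q_v(L(1)>x)\ge e^{-\theta x}.$$
For such an $x$, define $r$ by $x=\kappa\log\log1/r$, and set $R=r^{4/5}$. The mesh of $G(R)$ is then $r$.

Given a level $a_0$, consider a subtree $D'$ above level $a_0-r$ with $h(D')\ge r$. A bush $D$ of its spine is \emph{heavy} if it is rooted at height $a_0-t$ with $t\in[r^{9/10},R]$, and if $L_D(t)>xt^2$. Note that $xt^2\ge\kappa g(t)$. We call $D'$ \emph{bad} if its spine has no heavy bush. Let $\Phi$ be $r^2$ times the number of bad subtrees for the level $R$. Then $\Sigma(a_0)$ is $r^2$ times the number of bad subtrees for the level $a_0$.

\paragraph{The number of bad subtrees.}
By \eqref{Pid}, $r^2P_s\bar y(r,\cdot)(u)\le C(s+r)e^{-u(s+r)/2}$. Bound $\Phi$ by counting all subtrees of height at least $r$ above level $R-r$. Then \eqref{one} and the formula \eqref{var}, applied to this count, give
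$$\Q_u[\Phi]\le CRe^{-uR/2},\qquad\Q[\Phi^2]\le Cr^2+C\int_0^R(s+r)\,\dd s\le CR^2 .$$
So Lemma \ref{grid} applies.

We estimate $\Q[\Phi]$ with Lemma \ref{spine}. Consider the numbers $t_i=2^ir^{9/10}$, $i\ge0$, with $2t_i\le R$. There are at least $C^{-1}\log1/r$ of them. Let $\xi_i$ be the indicator that $\Pi$ has a point in $[t_i/2,3t_i/4]\times(0,v/(2t_i)]$. The $\xi_i$ are independent, with mean $1-e^{-v/8}$.

If $\xi_i=1$, then $U_{t-r}\le v/t$ for all $t\in[t_i,2t_i]$. By Lemma \ref{theta} and \eqref{scal}, the intensity of heavy bushes at such a $t$ is at least
$$\Q_{v/t}(L(t)>xt^2)=q(x)/t .$$
Given $U$, the probability that there is no heavy bush is therefore at most $2^{-q(x)\sum_i\xi_i}$. Average over $\Pi$, and use $r^2\Q(h\ge r)\le C$ and $q(x)\ge(\log1/r)^{-\theta\kappa}$. We obtain
$$\Q[\Phi]\le C\exp\big(-C^{-1}(\log1/r)^{1-\theta\kappa}\big).$$
Since $\theta\kappa<1$, this is $o(1/\log\log(1/r))$. Let $x\to\infty$ along a sufficiently sparse sequence. By Lemma \ref{grid} and the Borel--Cantelli lemma,
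\begin{equation}\label{bad}
\Q\text{-a.e.,}\qquad\log\log(1/r)\max_{a_0\in G(R)}\Sigma(a_0)\longrightarrow0 .
\end{equation}

\paragraph{The covering.}
Let $a\in[1/A,A]$, and choose $a_0\in G(R)$ with $a\in[a_0,a_0+r]$. Each point of $\T(a)$ lies in a subtree $D'$ above level $a_0-r$ with $h(D')\ge r$. If $D'$ is bad, we use the set $D'\cap\T(a)$, whose diameter is at most $4r$.

Every other point of $\T(a)$ descends from the root $z$ of a heavy bush. There are finitely many such roots, and we keep those that have no strict ancestor among them. Their sets of descendants are disjoint. If $H(z)=a_0-t$, the descendants of $z$ have $\ell^{a_0}$-mass at least $\kappa g(t)$. Those that lie in $\T(a)$ form a set of diameter at most $2(t+r)$, and $g(2t+2r)\le(4+o(1))g(t)$ because $r/t\le r^{1/10}$.

We have covered $\T(a)$ by sets of diameter at most $4R$, with total $g$-weight at most
$$(4+o(1))\,\kappa^{-1}L(a_0)+g(4r)\,r^{-2}\,\Sigma(a_0).$$
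By \eqref{bad} and the continuity of $L$, we get $\cH_g(\T(a))\le4L(a)/\kappa$ for all $a\in[1/A,A]$. Let $\kappa\uparrow1/\theta_*$ along a sequence.\qed

\subsection{Positivity.}

For a subtree $D$, let $L_D^-$ be the profile of what remains after removing the progenies of all marked pieces that are glued inside $D$. The following proof is a random covering argument in the manner of Shepp \cite{She}.

\begin{lem}\label{pos}
$\Q_u$-a.e., the following holds for every interior point $y$ of every rational spine. On each side of $y$, there are bushes $D$, rooted at arbitrarily small distances $s>0$ from $y$, such that $L_D^-(s)>0$.
\end{lem}

\begin{proof}
We first show that for every compact $K\subset(0,\infty)$, there are $\eta\in(0,1)$ and $s_0>0$ such that
\begin{equation}\label{cover}
\Q_v\Big(\inf_{[s,s+\eta s]}L^->0\Big)\ge\frac3{2s},\qquad v\in K,\ s\le s_0 .
\end{equation}
Let $\eps\in(0,1)$. We have $\Q_v[L(s)]=se^{-vs}$ and $\Q_v(L(s)>0)\le C/s$, while $\Q_v[L(s)^2]\le s^3/2$ by \eqref{Mk}. The Cauchy--Schwarz inequality gives, for small $\eps$ and $s$,
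$$\Q_v(L(s)>\eps s^2)\ge\frac2s\,(e^{-vs}-C\eps)^2 .$$
By \eqref{sup}, the event that $L$ moves away from $L(s)$ by more than $\eps s^2/2$ on $[s,s+\eta s]$ has measure at most $C\eta^2\eps^{-4}/s$. By \eqref{camp} and \eqref{mw},
$$\Q_v\Big[\sum_{j:\,H(\rho_j)\le2s}\|L_{D_j}\|_\infty\wedge s^2\Big]\le\int_v^\infty(2s+2s^2w)\,w^{-5/4}\,\Q_w[\|L\|_\infty\wedge s^2]\,\dd w .$$
This is $o(s)$ uniformly on $K$, by dominated convergence. So, outside a set of measure $o(1/s)$, the marked progenies contribute less than $\eps s^2/2$ at every level below $2s$. Choosing $\eps$, then $\eta$, then $s_0$ gives \eqref{cover}.

Now condition on the types along a spine; they lie in a compact set $K$. Fix $s_1\le s_0$ and a side, and cut the spine into intervals of length $\delta$. Consider an interval at distance at least $s_1$ from both ends. Count the bushes on the chosen side, at a distance $s\in[\delta/\eta,s_1]$ from the interval, for which $L^-_D>0$ on $[s,s+\delta]$. By Lemma \ref{spine} and \eqref{cover}, their number is Poisson with mean at least $\frac32\log(\eta s_1/\delta)$. The probability that some interval has no such bush is thus $O(\delta^{1/2})$. Let $\delta\to0$, and then let $s_1\to0$ along a sequence.
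\end{proof}

\subsection{End of the proof of Theorem \ref{main}.}

Theorems \ref{large} and \ref{small} compare two measures and their total masses in opposite directions. Hence, $\Q$-a.e.,
$$\forall a>0,\qquad\ell^a=\frac1{4\theta_*}\cH_g(\cdot\cap\T(a)).$$
Multiplying distances by $c$ multiplies both sides by $c^2$. By \eqref{scal}, the identity therefore holds $\Q_u$-a.e.\ for every $u>0$. By \eqref{bush}, Lemma \ref{closed} applies to $\T$.

Let $\A$ be any pruning, obtained by removing disjoint progenies $D_j$, $j\in J$, and let $F\subset\A$ be non-empty and closed. Write $\tilde\ell^{F,a}=\frac1{4\theta_*}\cH_g(\cdot\cap S(F,a))$, computed in $\T$. The corresponding measure on $\A$ is
$$\tilde\ell^{F,a}|_\A=\tilde\ell^{F,a}-\sum_{j\in J}\tilde\ell^{F,a}|_{D_j}.$$
On $D_j$, the functions $d(\cdot,F)$ and $H$ differ by a constant. So the $j$-th term is weakly continuous in $a$, with mass at most $\|L_{D_j}\|_\infty$. By Lemma \ref{prun}, the series converges uniformly. Thus $\tilde\ell^{F,a}|_\A$ is weakly continuous in $a>0$, and its integral is $\nu|_{\A\setminus F}$. This is (i) for $(\A,\frac12\nu|_\A)$.

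To prove (ii), let $y_0\in\A\cap S(F,a)$ not be a local maximum of $d(\cdot,F)$ on $\A$. Take $z\in\A$ close to $y_0$ with $d(z,F)>a$, and let $f$ be a point of $F$ nearest to $z$. The geodesic from $z$ to $f$ meets $S(F,a)$ at an interior point $y$, and $d(z,y)\le d(z,y_0)$. We can choose a rational spine that has $y$ as an interior point and contains an initial segment of the geodesic from $y$ to $f$.

Lemma \ref{pos} provides bushes $D$ rooted on this segment, at arbitrarily small distances $s>0$ from $y$, with $L^-_D(s)>0$. Only finitely many bushes have height at least $a/2$, so for small $s$ such a bush contains no point of $F$. Its root is at distance $a-s$ from $F$, so $S(F,a)\cap D$ is the level $s$ of $D$. This root is a branch point that belongs to $\A$, so the piece containing it has not been removed. Therefore
$$\tilde\ell^{F,a}(D\cap\A)\ge L_D^-(s)>0 ,$$
and this mass lies within distance $2s$ of $y$. So $y$ is in the support, and hence so is $y_0$. If $0<a<\max_\A d(\cdot,F)$, the same argument, started from any $z\in\A$ with $d(z,F)>a$, shows that the measure is non-zero.

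We have shown that, $\Q_u$-a.e., the conclusions of Theorem \ref{main} hold for $(\A,\frac12\nu|_\A)$ for all prunings $\A$ at once. By Theorem \ref{coupling}, they hold for $(\M,\mu)$ with probability at least $1-\eps$, for every $\eps>0$.\qed

\end{document}
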